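\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
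\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Distribution relations for unitary special cycles]{A Short Proof of the Horizontal Distribution Relations for Special Cycles on Unitary Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jetchev established a distribution relation at inert places for special cycles on Shimura varieties for $\U(2,1)\times\U(1,1)$. We derive it from two observations. Modulo $q(q+1)$, where $q$ is the residue cardinality, every local Hecke operator acts on the base cycle through its degree; and the value of the Hecke polynomial at $1$ has degree zero. The first observation comes from a normal form for pairs of self-dual lattices, which also gives a short proof of Jetchev's local conductor formula. The relation is obtained with integer coefficients and with the exact field of definition.
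\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Euler system of Heegner points rests on identities that express a Hecke translate of one point as the trace of another. In \cite{Jet}, Jetchev proves such an identity for the curves on unitary Shimura threefolds that occur in the Gan--Gross--Prasad conjectures. He classifies the local Galois orbits by means of apartments in two trees, finds recursions for the Hecke action on these orbits, and uses them to expand the action of a Hecke polynomial of degree six. The outcome is a list of nine polynomials in $q$, and the theorem follows because each is seen to be a multiple of $q(q+1)$.

This divisibility has a simple cause, and one can prove it without the recursions or the expansion. A group $\SL_2(\cO_{F_\tau})$ permutes the lattices that index the cycles, without moving the cycles themselves. It has one fixed point, and the size of every other orbit is a multiple of $q(q+1)$.

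\subsection{Main results}

\subsubsection{Unitary groups and special cycles}
Let $E\subset\C$ be a CM field with maximal totally real subfield $F$. Let $V=W\perp Ee$ be a three-dimensional Hermitian space over $E$, with form linear in the first variable and $\langle e,e\rangle=1$. Assume that $W$ has signature $(1,1)$ at the given real place of $F$ and $(2,0)$ at the others. Embed $\Hbf=\Res_{F/\Q}\U(W)$ diagonally in $\G=\Res_{F/\Q}(\U(V)\times\U(W))$. Let $X$ be the space of pairs of negative lines in $V_\C$ and $W_\C$, and let $Y\subset X$ consist of the pairs $(\ell,\ell)$.

For a compact open subgroup $K\subset\G(\Af)$ and $g\in\G(\Af)$, the \emph{special cycle} $\cZ_K(g)$ is the image of $Y\times gK$ in
$$
\Sh_K(\G,X)(\C)=\G(\Q)\backslash (X\times\G(\Af)/K).
$$
Write $\cZ_K$ for the set of special cycles. As in \cite{Jet}, the field of definition $E(\xi)$ of an element $\xi\in\Z[\cZ_K]$ is the compositum of the fields of definition of the cycles in its support.

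Fix an \emph{allowable inert} place $\tau$ of $F$. This means that $\tau$ is inert in $E$ and has odd residue characteristic, that $\U(W)$ is quasi-split at $\tau$, and that $K=K_\tau\times K^{(\tau)}$ with $K_\tau=K_V\times K_W$, where $K_V\subset\U(V_\tau)$ and $K_W=K_V\cap\U(W_\tau)$ are hyperspecial. A superscript $(\tau)$ always omits the component at $\tau$. Let $\varpi\in F$ be a uniformizer at $\tau$, let $q$ be the residue cardinality of $F_\tau$, and put
$$
G=\U(V_\tau)\times\U(W_\tau),\qquad H=\U(W_\tau)\subset G,\qquad \cO=\cO_{E_\tau}.
$$
For $c\geq0$ put
$$
\cO_c=\cO_{F_\tau}+\varpi^c\cO,\qquad U_c=\{u\in\cO^\times\colon u\overline u=1,\ u\equiv1\bmod\varpi^c\}.
$$

\subsubsection{Local conductors}
For self-dual lattices $L,L'$ in the same local space, let $\dist(L,L')$ be the least $n$ with $\varpi^nL\subset L'$. This is their distance in the Bruhat--Tits tree, with edges of length $1/2$. When measuring distances we identify a lattice $\Lambda\subset W_\tau$ with $\Lambda\oplus\cO e\subset V_\tau$. We will see that each self-dual $L\subset V_\tau$ has a unique nearest self-dual lattice $\pr(L)\subset W_\tau$, its projection to the tree of $H$.

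The quotient $G/K_\tau$ is the set $\cL$ of pairs $(L,\Lambda)$ of self-dual lattices in $V_\tau$ and $W_\tau$.\footnote{The group $K_V$ is the stabilizer of a self-dual lattice $L$. The group $K_W$ fixes $\pr(L)$ and is maximal compact, so it is the stabilizer of $\pr(L)$.} Set
$$
\inv(L,\Lambda)=\bigl(\dist(L,\pr(L)),\ \dist(\pr(L),\Lambda)\bigr),\qquad \inv_\tau(\cZ_K(g))=\inv(g_\tau K_\tau).
$$

\begin{thm}[Local conductor formula, {\cite[Thm.~1.2]{Jet}}]\label{thm:cond}
(i) The map $\inv$ induces a bijection $H\backslash\cL\to\Z_{\geq0}^2$.

\noindent (ii) If $\inv(x)=(a,b)$, then $\det\Stab_H(x)=U_{\min(a,2b)}$.
\end{thm}

\subsubsection{Distribution relations}
The Hecke algebra $\cH=\Z[K_\tau\backslash G/K_\tau]$ acts on $\Z[\cL]$ and on $\Z[\cZ_K]$. The characteristic function of a double coset $\bigsqcup_i g_iK_\tau$ acts by
\begin{equation}\label{eq:action}
gK_\tau\mapsto\sum_i gg_iK_\tau,\qquad \cZ_K(g)\mapsto\sum_i\cZ_K(gg_i).
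\end{equation}
Its \emph{degree} is the number of the $g_i$, and $\deg$ is extended to $\cH$ by linearity. The Hecke polynomial $H_\tau(z)$ of Blasius and Rogawski \cite[\S6]{BR} is defined by its Satake transform. For the datum $(\G,X)$, with Satake parameters $(\alpha,1,\alpha^{-1})$ and $(\beta,\beta^{-1})$ for the two factors, the definition reads
\begin{equation}\label{eq:heckedef}
H_\tau(z)=\prod_{i\in\{-1,0,1\}}\ \prod_{j=\pm1}\bigl(z-q^3\alpha^i\beta^j\bigr).
\end{equation}
Let $\Fr_\tau$ denote the geometric Frobenius at the place of $E$ above $\tau$.

\begin{thm}[Horizontal distribution relations, {\cite[Thm.~1.6]{Jet}}]\label{thm:main}
Let $\xi\in\cZ_K$ satisfy $\inv_\tau(\xi)=(0,0)$. Write the norm subgroup of $E(\xi)/E$ as $E^\times(\cO^\times\times N^{(\tau)})$, where $N^{(\tau)}$ is the group \eqref{eq:N} supplied by the reciprocity law. Then there is $\xi'\in\Z[\cZ_K]$ such that $E(\xi')$ has norm subgroup $E^\times(\cO_2^\times\times N^{(\tau)})$ and
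$$
H_\tau(\Fr_\tau)\,\xi=\Tr_{E(\xi')/E(\xi)}(\xi').
$$
Moreover, $\xi'$ can be chosen so that $E(\xi')$ is also the fixed field of its Galois stabilizer.
\end{thm}

The trace identity comes from the next statement, applied to the operator $H_\tau(1)$ of degree zero.

\begin{thm}\label{thm:degree}
If $\xi\in\cZ_K$ satisfies $\inv_\tau(\xi)=(0,0)$, then for every $t\in\cH$,
$$
t\,\xi\equiv\deg(t)\,\xi\pmod{q(q+1)\Z[\cZ_K]}.
$$
\end{thm}

\begin{rem}
Theorems~\ref{thm:cond} and~\ref{thm:main}, the adelic description in Lemma~\ref{lem:param}, and the idea of deducing a trace relation from a divisibility are due to Jetchev. The closest later arguments are those of Boumasmoud \cite{Bou} and Zhao \cite[\S3.1]{Zha}. They combine a congruence for the powers of a $U$-operator with Boumasmoud's seed relation, the theorem that this operator is a root of the Hecke polynomial. Zhao gets his congruence from a free action of $\mathbf F_q^\times$, so orbit counting already appears there. Both state their relations at split places and with $q$ inverted; Boumasmoud remarks that his method has an integral variant and adapts to inert places. Here the congruence holds for every Hecke operator, and neither $U$-operators nor the seed relation are needed.
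\end{rem}

\begin{rem}
At split places there are also proofs of tame norm relations by zeta integrals, due to Lai and Skinner \cite{LS}, and by the relative Satake isomorphism, due to Cai, Fan and Lai \cite{CFL}. Cornut \cite{Cor} studies inert places for $\U(n)\subset\SO(2n+1)$. These works allow arbitrary rank, while we keep to the case of Jetchev's theorem.
\end{rem}

\begin{rem}
The action \eqref{eq:action} is the one for which the theorem is stated in \cite[\S6.2]{Jet}. Shah \cite{Sha} has pointed out that it need not agree with the action of geometric Hecke correspondences. We make no assertion about the latter.
\end{rem}

\subsection{Outline of the article}
Section~\ref{sec:cycles} expresses fields of definition through local stabilizers. Section~\ref{sec:local} gives the normal form and Theorem~\ref{thm:cond}. Section~\ref{sec:hecke} finds the degree of $H_\tau(1)$ and bounds its support, and Section~\ref{sec:dist} proves Theorems~\ref{thm:degree} and~\ref{thm:main}. We use class field theory and standard facts on canonical models, Hermitian lattices and the Satake transform, recalled where they are needed. No result of \cite{Jet} is used.

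\section{Special Cycles and Their Fields of Definition}\label{sec:cycles}

\subsection{The reciprocity law}
Let $\Art$ be the Artin map on the group $\widehat E^\times$ of finite id\`eles, sending uniformizers to geometric Frobenius elements. Put $r(s)=\overline s/s$, and let $E^1\subset\widehat E^1$ be the norm-one subgroups of $E^\times\subset\widehat E^\times$. We need the following facts about canonical models (\cite[\S\S2.2, 2.6]{Del}, \cite[Thm.~5.17 and \S13]{Mil}). For a compact open subgroup $K'\subset\Hbf(\Af)$, the determinant identifies the set of geometric components of $\Sh_{K'}(\Hbf,Y)$ with $E^1\backslash\widehat E^1/\det K'$. The Galois action on this set is abelian, and $\Art(s)$ acts as multiplication by $r(s)$. If $K'\subset gKg^{-1}$, the map $[y,h]\mapsto[y,hg]$ to $\Sh_K(\G,X)$ is defined over $E$.

Let $C=E^1\times E^1\subset\G(\Q)$ be the group of scalars.

\begin{lem}\label{lem:param}
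(i) We have $\cZ_K(g)=\cZ_K(g')$ if and only if $g'\in\Hbf(\Q)\,C\,gK$.

\noindent (ii) If $h\in\Hbf(\Af)$ and $\det h=r(s)$, then $\Art(s)\cZ_K(g)=\cZ_K(hg)$.
\end{lem}

\begin{proof}
(i) The condition is sufficient because $\Hbf(\Q)C$ preserves $Y$. Conversely, if the cycles agree, then for each $y\in Y$ some $\gamma\in\G(\Q)$ satisfies $\gamma y\in Y$ and $\gamma gK=g'K$. As $Y$ is uncountable, a single $\gamma=(\gamma_V,\gamma_W)$ serves for infinitely many $y$. Then $\gamma_W^{-1}\gamma_V$ preserves infinitely many lines of the plane $W_\C$. It is therefore a scalar $z$ on $W$ and, being unitary, a scalar $z'$ on $Ee$. So $\gamma$ is the product of $(z/z')\gamma_W\in\Hbf(\Q)$ and $(z',z'/z)\in C$.

(ii) The map $[y,h]\mapsto[y,hg]$ sends the component indexed by $\det h$ onto $\cZ_K(hg)$.
\end{proof}

In particular, the action \eqref{eq:action} on cycles is well defined and commutes with the Galois action.

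\subsection{Localization at $\tau$}
Fix the component $g^{(\tau)}$ of $g$. For $x=g_\tau K_\tau\in\cL$ write $\cZ(x)=\cZ_K(g_\tau g^{(\tau)})$. This gives an $\cH$-linear map $\cZ\colon\Z[\cL]\to\Z[\cZ_K]$. Define
\begin{equation}\label{eq:N}
S^{(\tau)}=\Hbf(\Af)^{(\tau)}\cap\bigl(C\,gKg^{-1}\bigr)^{(\tau)},\qquad
N^{(\tau)}=r^{-1}\bigl(\det S^{(\tau)}\bigr)\subset\bigl(\widehat E^{(\tau)}\bigr)^\times,
\end{equation}
and let $E[c]$ be the class field of $E^\times(\cO_c^\times\times N^{(\tau)})$. These fields increase with $c$.

\begin{lem}\label{lem:field}
(i) The cycles $\cZ(x)$ and $\cZ(x')$ are Galois conjugate if and only if $x'\in Hx$. In that case they are conjugate under $\Art(\cO^\times)$.

\noindent (ii) If $\det\Stab_H(x)=U_c$, then $E(\cZ(x))=E[c]$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:param}, since $C$ acts trivially on $\cL$ and $r(\cO^\times)=U_0$ by Hilbert's Theorem 90.

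By the same lemma, $\Art(s)$ fixes $\cZ(x)$ exactly when $r(s)$ is the determinant of an element of
$$
\Hbf(\Q)\cdot\bigl(\Hbf(\Af)\cap C\,gKg^{-1}\bigr)=\Hbf(\Q)\cdot\bigl(\Stab_H(x)\times S^{(\tau)}\bigr).
$$
The equality holds because $C$ fixes $x$. Since $\det\Hbf(\Q)=E^1=r(E^\times)$, the norm subgroup of $E(\cZ(x))$ is $E^\times(r^{-1}(U_c)\times N^{(\tau)})$. A unit $s$ satisfies $\overline s\equiv s\bmod\varpi^c$ if and only if $s\in\cO_c^\times$, so $r^{-1}(U_c)=\varpi^\Z\cO_c^\times$. The factor $\varpi^\Z$ can be dropped, because $\varpi\in E^\times$ and its image away from $\tau$ lies in $N^{(\tau)}$.
\end{proof}

\section{Lattices and the Local Galois Action}\label{sec:local}

From now on $V$ and $W$ denote the local spaces, and the \emph{norm} of a vector $v$ is $\langle v,v\rangle$. Recall that a self-dual lattice has an orthonormal basis, and that a sublattice which is self-dual in its own span is an orthogonal summand \cite[\S\S4, 7]{Jac}. An isometry that maps a self-dual lattice into itself maps it onto itself.

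\subsection{A normal form for pairs of lattices}
For orthogonal vectors $v,v'$ of opposite norms $\pm1$ and $a\geq0$, set
$$
P_a(v,v')=\cO\varpi^{-a}(v+v')\oplus\cO\varpi^a(v-v').
$$
This lattice is self-dual in its span. The second generator may be replaced by $\varpi^av$ or by $\varpi^av'$. The next lemma is a variant of Kneser's construction of neighboring lattices.

\begin{lem}\label{lem:plane}
Let $M$ be a self-dual lattice in $V$ or $W$, and let $v$ be a vector of norm $\pm1$ in the same space. Then $M$ contains $P_a(v,v')$ for some $a\geq0$ and some $v'$.
\end{lem}

\begin{proof}
Changing the sign of the form if necessary, assume that $v$ has norm $1$. Choose $a$ so that $v_0=\varpi^av$ is primitive in $M$. The norm of $v_0$ is integral, so $a\geq0$. If $a=0$, then $M\cap v^\perp$ is self-dual in $v^\perp$. It contains a vector $v'$ of norm $-1$, because $-1$ is a norm from $\cO^\times$.

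If $a>0$, choose $v_1\in M$ with $\langle v_1,v_0\rangle=1$. By Hensel's lemma, $\langle v_1,v_1\rangle+2t+\varpi^{2a}t^2=0$ for some $t\in\cO_{F_\tau}$. Replacing $v_1$ by $(v_1+tv_0)/(1+t\varpi^{2a})$, we may assume in addition that $v_1$ is isotropic. Then $v'=\varpi^av_1-v$ is orthogonal to $v$ and has norm $-1$, and $P_a(v,v')=\cO v_1\oplus\cO v_0$.
\end{proof}

Call an orthogonal basis $(w,w')$ of $W$ with norms $(-1,1)$ a \emph{frame}.

\begin{prop}\label{prop:normal}
Every $(L,\Lambda)\in\cL$ has the form
\begin{equation}\label{eq:normal}
L=P_a(e,w)\oplus\cO w',\qquad \Lambda=P_b(w,w')
\end{equation}
for a frame $(w,w')$ and integers $a,b\geq0$. For any pair of this form,
$$
\dist(L,\Lambda)=a+b,\qquad \pr(L)=\cO w\oplus\cO w',\qquad \inv(L,\Lambda)=(a,b).
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:plane} to $(L,e)$ to get $a$ and $w$, and then to $(\Lambda,w)$ to get $b$ and $w'$. The orthogonal complement of $P_a(e,w)$ in $L$ is self-dual in $E_\tau w'$, so it equals $\cO w'$. This proves \eqref{eq:normal}.

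The vectors $\varpi^bw$ and $\varpi^bw'$ are primitive in $\Lambda$. Hence $\varpi^nL\subset\Lambda\oplus\cO e$ exactly when $n\geq a+b$. Now let $\Lambda$ vary while $L$, $a$ and $w$, and therefore $\cO w'$, stay fixed. The distance is smallest exactly when $b=0$, that is, when $\Lambda=\cO w\oplus\cO w'$. This identifies $\pr(L)$, and the value of $\inv$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}
Part (i) follows from Proposition~\ref{prop:normal}, since $H$ preserves $\inv$ and is transitive on frames.

For (ii), write $x=(L,\Lambda)$ as in \eqref{eq:normal}. Put $c=\min(a,2b)$, $M=\pr(L)$ and $f=w+w'$. Then
$$
L=\cO\varpi^{-a}(e+w)\oplus(L\cap W),\qquad L\cap W=\cO\varpi^aw\oplus\cO w',\qquad \Lambda=\cO\varpi^{-b}f+\varpi^bM.
$$

Suppose that $h\in H$ fixes $x$, and hence $M$. Since $\varpi^{-a}(hw-w)\in L\cap W$, we have
\begin{equation}\label{eq:fixw}
hw\equiv w\pmod{\varpi^aM}.
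\end{equation}
Since $hf\in\varpi^b\Lambda$, we have $hf\equiv\lambda f\pmod{\varpi^{2b}M}$ for some $\lambda\in\cO$. The identity $\langle hf,hw\rangle=\langle f,w\rangle=-1$ gives $\lambda\equiv1\bmod\varpi^c$. As $w,f$ is a basis of $M$, the element $h$ is trivial on $M/\varpi^cM$. Thus $\det h\in U_c$.

Conversely, let $u\in U_c=U_a\cup U_{2b}$. We give an element $h\in\Stab_H(x)$ of determinant $u$.

\smallskip
\noindent\textbf{Case 1: $u\in U_{2b}$.} Take $hw=w$ and $hw'=uw'$. This fixes $L$ and $M$. It fixes $\Lambda$ because $hf-f\in\varpi^{2b}M$.

\smallskip
\noindent\textbf{Case 2: $a=0$.} Write $u=s/\overline s$ with $s\in\cO^\times$. Take $hf=sf$ and $h(w-w')=\overline s^{\,-1}(w-w')$. This fixes $\Lambda$ and $L=M\oplus\cO e$.

\smallskip
\noindent\textbf{Case 3: $a>0$ and $u\in U_a$.} Since $q$ is odd, $u=s^2$ with $s\in U_a$. Take $s$ times a unitary transvection:
$$
hv=s\Bigl(v+\frac{s-\overline s}{2}\,\langle v,f\rangle f\Bigr).
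$$
Then $h$ preserves $M$, is trivial on $M/\varpi^aM$, and sends $f$ to $sf$. So it fixes $L\cap W$ and $\Lambda$. It fixes $L$ because
$$
hw-w=-\tfrac12(s-1)^2\,w-\tfrac12(s^2-1)\,w'\in\varpi^a(L\cap W).
$$
This proves the theorem. \qed

\section{The Hecke Polynomial}\label{sec:hecke}

\subsection{The Satake transform}
In Witt bases, put $\delta_V=\diag(\varpi,1,\varpi^{-1})$ and $\delta_W=\diag(\varpi,\varpi^{-1})$. Let $T_V,T_W\in\cH$ be the corresponding double cosets. They replace $L$, respectively $\Lambda$, by the sum of the self-dual lattices at distance one from it.

Let $R\subset\U(V)$ be the upper unipotent subgroup. The Satake transform of a Hecke operator $t$ for $\U(V)$ is $\sum_jn_j(q^{-2}\alpha)^j$, where $n_j$ is the sum of the values of $t$ on $R\delta_V^jK_V/K_V$. For $\U(W)$ one uses $q^{-1}\beta$ in place of $q^{-2}\alpha$. Satake's theorem says that the transform identifies $\cH\otimes\C$ with the algebra of Laurent polynomials invariant under $\alpha\mapsto\alpha^{-1}$ and under $\beta\mapsto\beta^{-1}$ \cite[\S4.2]{Car}.

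Two consequences suffice for us. First, the degree of an operator is its value at $(\alpha,\beta)=(q^2,q)$. Second, for $T_V$ and $T_W$ we have $n_j=0$ if $|j|>1$. We also have $n_{-1}=1$, since a tree has only one path from a vertex toward the end fixed by the unipotent group. By the symmetry of the transform,
$$
A:=q^2(\alpha+\alpha^{-1})\in T_V+\Z,\qquad B:=q(\beta+\beta^{-1})\in T_W+\Z.
$$

\subsection{Degree and support}
Let $x_0=(\Lambda_0\oplus\cO e,\Lambda_0)$ be a pair with invariant $(0,0)$.

\begin{lem}\label{lem:hecke}
(i) The polynomial $H_\tau(z)$ lies in $\cH[z]$, and $\deg H_\tau(1)=0$.

\noindent (ii) Every pair occurring in $H_\tau(1)x_0$ has invariant $(a,b)$ with $a\leq2$. Pairs with invariant $(2,1)$ occur, and their coefficients are all negative.
\end{lem}

\begin{proof}
Group the factors of \eqref{eq:heckedef} as
$$
H_\tau(z)=\prod_{y=q\beta^{\pm1}}(z-q^2y)(z^2-Ayz+q^4y^2).
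$$
The two values of $y$ have sum $B$ and product $q^2$, so the coefficients lie in $\Z[A,B]$. The factor $1-q^3\alpha^{-1}\beta^{-1}$ of $H_\tau(1)$ vanishes at $(q^2,q)$. This proves (i).

Setting $z=1$ gives
$$
H_\tau(1)=\bigl(1+q^6-q^2B\bigr)\bigl(q^2A^2-(1+q^6)AB+q^4B^2+(1-q^6)^2\bigr).
$$
Thus only monomials $T_V^iT_W^j$ with $i\leq2$ and $i+j\leq3$ appear, and $T_V^2T_W$ has coefficient $-q^4$. By the triangle inequality, a pair $(L,\Lambda)$ occurring in $T_V^iT_W^jx_0$ satisfies
$$
a\leq\dist(L,\Lambda_0)\leq i,\qquad a+b=\dist(L,\Lambda)\leq i+j.
$$
So $a\leq2$, and only $T_V^2T_W$ can produce the invariant $(2,1)$. It does produce it: write $x_0$ in the form \eqref{eq:normal}, then raise $a$ twice and $b$ once. Each step moves one lattice by distance one.
\end{proof}

\section{Distribution Relations and Proof of Theorem~\ref{thm:main}}\label{sec:dist}

Write $\xi=\cZ(x_0)$ with $x_0$ as above, and let $\Gamma$ be the stabilizer of $\Lambda_0$ in $\SU(W)$.

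\subsection{Counting orbits}

\begin{lem}\label{lem:orbits}
The size of every $\Gamma$-orbit in $\cL\setminus\{x_0\}$ is divisible by $q(q+1)$.
\end{lem}

\begin{proof}
Choose a unit $\eta$ with $\overline\eta=-\eta$. If a frame $(w,w')$ spans $\Lambda_0$, then the Gram matrix of the basis $w+w'$, $\eta(w-w')$ is $2\eta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In this basis, therefore, $\Gamma=\SL_2(\cO_{F_\tau})$. Let $x=(L,\Lambda)\neq x_0$. It suffices to put $\Stab_\Gamma(x)$ inside a subgroup whose index is divisible by $q(q+1)$.

Suppose first that one of $\Lambda$ and $\pr(L)$ differs from $\Lambda_0$, and call it $\Lambda'$. Proposition~\ref{prop:normal}, applied to $(\Lambda_0\oplus\cO e,\Lambda')$, gives a frame spanning $\Lambda_0$ with $\Lambda'=P_b(w,w')$ and $b\geq1$. The stabilizer of $\Lambda'$ in $\Gamma$ consists of the matrices that are upper triangular modulo $\varpi^{2b}$. It contains $\Stab_\Gamma(x)$ and has index $(q+1)q^{2b-1}$.

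Otherwise $\Lambda=\pr(L)=\Lambda_0$, and $x$ has the form \eqref{eq:normal} with $a\geq1$. By \eqref{eq:fixw}, an element of $\Stab_\Gamma(x)$ fixes the anisotropic vector $w$ of $\Lambda_0/\varpi\Lambda_0$. It preserves the orthogonal line and has determinant one, so it is trivial modulo $\varpi$. The kernel of reduction has index $|\SL_2(\mathbf F_q)|=q(q^2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Write $tx_0=\sum_xn_xx$. The coefficient $n_x$ is constant on $\Gamma$-orbits, because $\Gamma$ fixes $x_0$ and commutes with $t$. So is the cycle $\cZ(x)$, by Lemma~\ref{lem:param}(ii) with $s=1$. Modulo $q(q+1)$, Lemma~\ref{lem:orbits} now gives
\[
t\xi=\sum_xn_x\cZ(x)\equiv n_{x_0}\xi\qquad\text{and}\qquad\deg(t)=\sum_xn_x\equiv n_{x_0}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $r(\varpi)=1$, Frobenius fixes $\xi$. Hence $\theta:=H_\tau(\Fr_\tau)\xi$ equals $H_\tau(1)\xi$. By Theorem~\ref{thm:degree} and Lemma~\ref{lem:hecke}(i),
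\begin{equation}\label{eq:div}
\theta\in q(q+1)\,\Z[\cZ_K].
\end{equation}

By Theorem~\ref{thm:cond} and Lemma~\ref{lem:field}, the cycles $\cZ(x)$ with a given invariant $(a,b)$ form one orbit under $\Art(\cO^\times)$, and their field of definition is $E[\min(a,2b)]$. Different invariants give disjoint Galois orbits, so no cancellation takes place between them. In particular $E(\xi)=E[0]$. Lemma~\ref{lem:hecke}(ii) shows that every cycle in $\theta$ is defined over $E[2]$, and that some cycle in $\theta$ has invariant $(2,1)$ and hence has field of definition exactly $E[2]$.

The group $\Delta=\Gal(E[2]/E[0])$ is the image of $\cO^\times/\cO_2^\times$ under the Artin map, so its order $m$ divides $q(q+1)$. It fixes $\xi$ and therefore $\theta$. Choose a cycle $\xi_i$ from each $\Delta$-orbit in the support of $\theta$. Its coefficient $n_i$ is divisible by $m$, by \eqref{eq:div}. Put
$$
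\xi'=\sum_i\frac{n_i}{m}\,|\Delta\xi_i|\;\xi_i\in\Z[\cZ_K].
$$
Then $E(\xi')=E[2]$, which has the required norm subgroup, and
$$
\Tr_{E[2]/E[0]}(\xi')=\sum_in_i\sum_{\zeta\in\Delta\xi_i}\zeta=\theta.
$$
Finally, the $\xi_i$ have distinct invariants, so no two of them are Galois conjugate. An automorphism that fixes $\xi'$ must fix each $\xi_i$, and is thus trivial on $E[2]$. \qed

\end{document}
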